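\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm,enumitem}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\ud}{\overline{\dim}}
\newcommand{\ld}{\underline{\dim}}
\newcommand{\ub}{\overline{\dim}_{\mathrm B}}
\newcommand{\lb}{\underline{\dim}_{\mathrm B}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

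\title{Simultaneous interpolation with generalised intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Banaji's theorem that every compact set has a monotone family of functions $\Phi$ whose $\Phi$-intermediate dimensions fill the interval between its Hausdorff and box dimensions. First, the lower and upper dimensions can be prescribed independently, subject only to the obvious inequalities. Second, the family can be shared between sets. Any countably many compact sets have a common one-parameter family along which their dimensions move continuously from the Hausdorff to the box dimension, and so do a compact subset of $\R^d$ and almost all of its orthogonal projections. Any $\aleph_1$ compact sets have a common totally ordered family, and under the continuum hypothesis one totally ordered family serves every compact set. Both cardinalities are the best that can be obtained in ZFC. Indeed, under Martin's axiom, a totally ordered family serving every compact set exists if and only if the continuum hypothesis holds.
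\end{abstract}

\tableofcontents

\section{Introduction}

Hausdorff dimension measures a set by covers which may mix all small scales, while box dimension allows one scale at a time. The \emph{intermediate dimensions} of Falconer, Fraser and Kempton~\cite{FFK} allow the scales between $\delta^{1/\theta}$ and $\delta$. They are defined by one totally ordered family of functions, which is the same for all sets, but they can jump at $\theta=0$ and so miss a whole interval of values. To see these values, Banaji~\cite{Ban} replaced $\delta^{1/\theta}$ by a general function $\Phi(\delta)$. His main result, \cite[Theorem~6.1]{Ban}, provides for each non-empty compact set $F$ an increasing family of functions $\Phi_t$ with
\begin{equation}\label{e:banaji}
\ud^{\Phi_t}F=t,\qquad \ld^{\Phi_t}F=\min\{t,\lb F\}\qquad\text{for }\hd F\le t\le\ub F .
\end{equation}

This family is built from efficient covers of $F$, and it may be of no use for another set. In fact \cite[Proposition~6.2]{Ban} exhibits compact sets $F,G\subset\R$ such that every family satisfying~\eqref{e:banaji} makes the dimensions of $G$ jump. Since dimensions are used to compare sets, one would like to have both features at once: a totally ordered family which misses no values and which does not depend on the set. In this paper we determine for how many sets at a time this can be guaranteed. We also find all the pairs $(\ld^\Phi F,\ud^\Phi F)$ that a given set admits, of which~\eqref{e:banaji} traces out part of the boundary.

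We know of no earlier strengthening of~\eqref{e:banaji}. It appears in the same form in \cite[Theorem~2.5.1]{Thesis}, and the analogue for Assouad-type dimensions, due to Banaji, Rutar and Troscheit~\cite{BRT}, also treats one set at a time. Banaji and Rutar~\cite{BR} solved the complementary problem in which the functions $\delta^{1/\theta}$ are fixed and the set varies. Projections have been studied by Burrell, Falconer and Fraser~\cite{BFF} for $\delta^{1/\theta}$, and by Feng~\cite{Feng} and Daw and Attia~\cite{DA} for more general $\Phi$.

\subsection{Summary and discussion of results}

Section~\ref{s:prelim} fixes notation and conventions. In Section~\ref{s:ivp} we express the dimensions as upper and lower limits of a covering exponent, and prove an intermediate value principle (Proposition~\ref{p:insert}). It inserts a function with a prescribed dimension into an existing totally ordered family without disturbing the order. In Section~\ref{s:proj} we prove a projection theorem whose exceptional set does not depend on $\Phi$ (Theorem~\ref{t:proj}).

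Section~\ref{s:main} contains the improvements of~\eqref{e:banaji}. Theorem~\ref{t:one} realises every possible pair of lower and upper dimensions of a totally bounded set by a monotone two-parameter family. Our main result is Theorem~\ref{t:many}. It shows that countably many compact sets can be interpolated continuously by one family with a real parameter, and that $\aleph_1$ compact sets can be interpolated by one totally ordered family. Under the continuum hypothesis (CH), one totally ordered family, containing the functions $\delta^{1/\theta}$, interpolates every compact subset of every uniformly perfect space. Corollary~\ref{c:proj} treats a set together with almost all of its projections, with no extra axiom.

In Section~\ref{s:sharp} we show that Theorem~\ref{t:many} is sharp, even for subsets of $[0,1]$, and even if we ask for just one intermediate value for each set. A real parameter does not suffice for $\aleph_1$ sets, and if Martin's axiom holds and CH fails then no totally ordered family suffices for all sets (Theorem~\ref{t:sharp}). Thus whether the interpolation can be recovered independently of the set is undecidable in ZFC (Corollary~\ref{c:indep}). Results are proved in ZFC unless their statements mention a further axiom.

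\section{Preliminaries and definitions}\label{s:prelim}

We write $|U|$ for the diameter of $U$, and $N_\delta(F)$ for the least number of sets of diameter at most $\delta$ that cover $F$. The box dimensions $\ub F$ and $\lb F$ are the upper and lower limits of $\log N_\delta(F)/\log(1/\delta)$ as $\delta\to0$. A metric space $X$ is \emph{uniformly perfect} if there is $c\in(0,1)$ such that $B(x,R)\setminus B(x,cR)$ is non-empty whenever $x\in X$ and $0<R<|X|$. The following conventions apply throughout.
\begin{itemize}
\item Every set $F$ whose dimensions we consider is a non-empty, totally bounded subset of a uniformly perfect space with more than one point. Different sets may lie in different spaces. No doubling condition is imposed, so dimensions take values in $[0,\infty]$.
\item We write $h(F)$ for the Hausdorff dimension of the completion of $F$. In particular, $h(F)=\hd F$ if $F$ is compact.
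\item A function $\Phi\colon(0,1/3)\to\R$ is \emph{admissible} if it is non-decreasing, $0<\Phi(\delta)\le\delta$, and $\Phi(\delta)/\delta\to0$ as $\delta\to0$. Only the values near $0$ matter, so fixing the domain loses nothing. We reserve $\Lambda$ for the admissible function $\Lambda(\delta)\coloneqq\delta/\log(1/\delta)$.
\end{itemize}

\begin{defn}[\cite{Ban}]\label{d:dim}
Let $\Phi$ be admissible. Then $\ud^\Phi F$ is the infimum of those $s\ge0$ such that for each $\varepsilon>0$ and all sufficiently small $\delta$, some cover $\{U_i\}$ of $F$ satisfies
\[ \Phi(\delta)\le|U_i|\le\delta\ \text{ for all }i,\qquad \sum_i|U_i|^s\le\varepsilon. \]
Replacing `all sufficiently small $\delta$' by `some arbitrarily small $\delta$' defines $\ld^\Phi F$.
\end{defn}

We call $\Phi\mapsto\ud^\Phi F$ and $\Phi\mapsto\ld^\Phi F$ the upper and lower \emph{dimension maps} of $F$. If $D$ is one of them, we put
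\[ J(D)\coloneqq[h(F),\ub F]\qquad\text{or}\qquad J(D)\coloneqq[h(F),\lb F] \]
respectively. We will see that $J(D)$ is the range of $D$.

We write $\Phi\le\Psi$ for pointwise inequality, and $\Phi\le^*\Psi$ if $\Phi(\delta)\le\Psi(\delta)$ for all small $\delta$. The latter implies $D(\Phi)\le D(\Psi)$ for every dimension map $D$. The order used in~\cite{Ban} is weaker: $\Phi\preceq\Psi$ means that $D(\Phi)\le D(\Psi)$ for the dimension maps of all sets of finite Assouad dimension. We prove existence results for $\le$ or $\le^*$, and non-existence results for $\preceq$.

\begin{defn}
A \emph{chain} is a non-empty collection $\cC$ of admissible functions, any two of which are comparable under $\le^*$. It \emph{interpolates} $F$ if $D(\cC)=J(D)$ for both dimension maps $D$ of $F$.
\end{defn}

\section{An intermediate value principle}\label{s:ivp}

\subsection{Covering exponents}

We use a variant of the covering sums in~\cite{BFF}. For $0<r\le\delta<1$ and $s\ge0$ let
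\[ S_F^s(r,\delta)\coloneqq\inf\Big\{\sum_i\max\{|U_i|,r\}^s:\{U_i\}\text{ is a finite cover of }F\text{ with all }|U_i|\le\delta\Big\}. \]
Then $S_F^0(r,\delta)=N_\delta(F)\ge1$, and
\begin{equation}\label{e:slope}
r^{t-s}S_F^s(r,\delta)\le S_F^t(r,\delta)\le\delta^{t-s}S_F^s(r,\delta)\qquad\text{for }s\le t.
\end{equation}
Hence there is exactly one $s\ge0$ with $S^s_F(r,\delta)=1$. We denote it by $\sigma_F(r,\delta)$, and we put $\sigma_F^\Phi(\delta)\coloneqq\sigma_F(\Phi(\delta),\delta)$. The subscript is dropped when the set is clear.

\begin{lemma}\label{l:sigma}
Let $\Phi$ be admissible and let $D$ be a dimension map of $F$.
\begin{enumerate}
\item The exponent $\sigma(r,\delta)$ is non-increasing in $\delta$, and non-decreasing and continuous in $r$.
\item We have $\ud^\Phi F=\limsup_{\delta\to0}\sigma^\Phi(\delta)$ and $\ld^\Phi F=\liminf_{\delta\to0}\sigma^\Phi(\delta)$.
\item For every $\delta$ we have $\lim_{r\to0}\sigma(r,\delta)\le h(F)$.
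\item We have $D(\Phi)\in J(D)$ and $D(\Lambda)=\max J(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Monotonicity is inherited from $S^s$. Let $r\le r'\le\delta$ and $\lambda\coloneqq\log r/\log r'\ge1$. If $|U|\le\delta$ then $\max\{|U|,r'\}^\lambda\le\max\{|U|,r\}$, so $S^{\lambda s}(r',\delta)\le S^s(r,\delta)$. Therefore
\begin{equation}\label{e:cty}
\sigma(r,\delta)\le\sigma(r',\delta)\le\frac{\log r}{\log r'}\,\sigma(r,\delta),
\end{equation}
which gives continuity.

(ii) A cover as in Definition~\ref{d:dim} with $\varepsilon=1$ is finite and shows that $\sigma^\Phi(\delta)\le s$. Conversely, let $\delta$ be small, put $r=\Phi(\delta)$, and suppose that $\sigma^\Phi(\delta)<s<t$. Take a finite cover by non-empty sets with $|U_i|\le\delta$ and $\sum_i\max\{|U_i|,r\}^s\le1$. Whenever $|U_i|<r$, use uniform perfectness to add to $U_i$ a point at distance between $r$ and $r/c$ from one of its points. The enlarged set has diameter in $[r,(1+1/c)r]\subseteq[r,\delta]$. The $t$-th powers of the diameters in the new cover sum to at most $(1+1/c)^s\delta^{t-s}$, which tends to $0$ with $\delta$. Both formulae follow.

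(iii) Let $s>h(F)$. The completion of $F$ has an open cover with $|U_i|\le\delta$ and $\sum_i|U_i|^s<1$, which we may take to be finite by compactness. Then $\sum_i\max\{|U_i\cap F|,r\}^s<1$ for small $r$, so $\sigma(r,\delta)<s$.

(iv) Taking closures turns a finite cover of $F$ by subsets of $F$ into a cover of the completion with the same diameters, so $D(\Phi)\ge h(F)$. The rest follows from~(ii) and~\eqref{e:cty} with $r'=\delta$, since $\sigma(\delta,\delta)=\log N_\delta(F)/\log(1/\delta)$ and $\log\Lambda(\delta)/\log\delta\to1$.
\end{proof}

The next definition modifies the one at the heart of the proof of \cite[Theorem~6.1]{Ban}. For admissible $\Psi$ and $s\in[h(F),\infty]$, the \emph{truncation} of $\Psi$ at $s$ is
\[ \Psi^{[s]}(\delta)=\Psi_F^{[s]}(\delta)\coloneqq\max\{\,r\in(0,\Psi(\delta)]:\sigma_F(r,\delta)\le s+\delta\,\}. \]
The maximum exists by Lemma~\ref{l:sigma}~(i) and~(iii), and it is non-decreasing in $s$.

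\begin{lemma}\label{l:trunc}
Let $\Phi\le\Psi$ be admissible, let $s\in[h(F),\infty]$, and let $D$ be either dimension map of $F$. Then $\Psi^{[s]}$ is admissible, and
\[ D(\Psi^{[s]})=\min\{s,D(\Psi)\},\qquad D\big(\max\{\Phi,\Psi^{[s]}\}\big)=\max\big\{D(\Phi),\min\{s,D(\Psi)\}\big\}. \]
\end{lemma}

\begin{proof}
The set of $r$ in the definition of $\Psi^{[s]}(\delta)$ grows with $\delta$, and $0<\Psi^{[s]}\le\Psi$, so $\Psi^{[s]}$ is admissible. By continuity in $r$ we have $\sigma^{\Psi^{[s]}}(\delta)=\min\{s+\delta,\sigma^\Psi(\delta)\}$, which gives the first formula. Put $\Theta=\max\{\Phi,\Psi^{[s]}\}$. As $\sigma$ is monotone in $r$ and $\sigma^\Phi\le\sigma^\Psi$,
\[ \sigma^\Theta(\delta)=\max\big\{\sigma^\Phi(\delta),\min\{s+\delta,\sigma^\Psi(\delta)\}\big\}=\min\big\{\sigma^\Psi(\delta),\max\{s+\delta,\sigma^\Phi(\delta)\}\big\}. \]
Upper limits commute with finite maxima, so the first expression settles the upper case. Lower limits commute with finite minima, so in the lower case the second expression gives $D(\Theta)=\min\{D(\Psi),\max\{s,D(\Phi)\}\}$. This is the required value because $D(\Phi)\le D(\Psi)$.
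\end{proof}

\subsection{Inserting a function into a chain}

\begin{lemma}\label{l:pointwise}
Let $\{\Phi_1,\Phi_2,\dotsc\}$ be a countable chain. There are admissible functions $\Phi_n'$, with $\Phi_n'=\Phi_n$ near $0$, such that $\Phi_i\le^*\Phi_j$ implies $\Phi_i'\le\Phi_j'$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_i'$ has been chosen for $i<n$. Define pointwise
\[ L\coloneqq\max\{\Phi_i':i<n,\ \Phi_i\le^*\Phi_n\},\qquad U\coloneqq\min\{\Phi_i':i<n,\ \Phi_n\le^*\Phi_i\}, \]
where $\max\varnothing=0$ and $\min\varnothing=\infty$. By induction $L\le U$ and $L\le^*\Phi_n\le^*U$, so we can take $\Phi_n'\coloneqq\max\{L,\min\{\Phi_n,U\}\}$.
\end{proof}

\begin{defn}
A chain is \emph{short} if each non-empty subset $\cA$ of it has a countable subset $\cA_0$ such that every member of $\cA$ lies between two members of $\cA_0$ with respect to $\le^*$.
\end{defn}

Any $\le^*$-increasing family indexed by a subset of $[0,\infty]$ is short, and so is any chain which is a countable union of short chains.

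\begin{prop}\label{p:insert}
Let $\cC$ be a short chain, let $D$ be a dimension map of $F$, and let $s\in J(D)$. Then there is an admissible $\Theta$ such that $D(\Theta)=s$ and $\cC\cup\{\Theta\}$ is a chain.
\end{prop}

\begin{proof}
The value $s$ cuts the chain in two. The plan is to replace each side by a single function, diagonalising so slowly that the dimension does not cross $s$, and then to apply Lemma~\ref{l:trunc}.

We may assume that $s\notin D(\cC)$. Let $\cA$ and $\cB$ be the parts of $\cC$ on which $D<s$ and $D>s$ respectively. Every member of $\cA$ is $\le^*$ every member of $\cB$. If $\cA\neq\varnothing$, choose $\Phi_1\le^*\Phi_2\le^*\dotsb$ in $\cA$ such that each member of $\cA$ is $\le^*$ some $\Phi_n$. If $\cB\ne\varnothing$, choose $\Psi_1\ge^*\Psi_2\ge^*\dotsb$ in $\cB$ such that each member of $\cB$ is $\ge^*$ some $\Psi_n$. By Lemma~\ref{l:pointwise} we may suppose that
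\[ \Phi_1\le\Phi_2\le\dotsb\le\Psi_2\le\Psi_1 . \]

Suppose that $\cA\ne\varnothing$. By Lemma~\ref{l:sigma}~(ii) there is a strictly decreasing sequence $\eta_n\to0$ such that $\Phi_n(\delta)\le\delta/n$ for $\delta\le\eta_n$, and
\[ \sigma^{\Phi_n}(\delta)<s\quad\begin{cases}\text{for all }\delta\le\eta_n&\text{if $D$ is the upper map,}\\ \text{for }\delta=\eta_n&\text{if $D$ is the lower map.}\end{cases} \]
Define
\[ \Phi(\delta)\coloneqq\sup_k\min\{\Phi_k(\delta),\Phi_1(\eta_k)\}. \]
This function is positive, non-decreasing and at most $\delta$, and $\Phi_k\le^*\Phi$ for every $k$. Let $\delta\in(\eta_{n+1},\eta_n]$. The terms with $k\le n$ are at most $\Phi_n(\delta)$, and those with $k>n$ are at most $\Phi_1(\eta_k)\le\Phi_1(\delta)$. So $\Phi\le\Phi_n$ on $(\eta_{n+1},\eta_n]$. It follows that $\Phi$ is admissible and $D(\Phi)\le s$.

Suppose that $\cB\ne\varnothing$. Choose a strictly decreasing sequence $\zeta_n\to0$ such that
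\[ \sigma^{\Psi_n}(\delta)>s\quad\begin{cases}\text{for }\delta=\zeta_n&\text{if $D$ is the upper map,}\\ \text{for all }\delta\le\zeta_n&\text{if $D$ is the lower map.}\end{cases} \]
Let $\Psi$ equal $\Psi_n$ on $(\zeta_{n+1},\zeta_n]$ and $\Psi_1$ on $(\zeta_1,1/3)$. Since the sequence $(\Psi_n)$ decreases, $\Psi$ is admissible and $\Psi\le^*\Psi_n$ for every $n$. Moreover $D(\Psi)\ge s$.

If both parts are non-empty then $\Phi\le\sup_k\Phi_k\le\inf_n\Psi_n\le\Psi$. If $\cB=\varnothing$ put $\Psi\coloneqq\max\{\Phi,\Lambda\}$, and if $\cA=\varnothing$ put $\Phi\coloneqq\Psi^{[s]}$. In every case $\Phi\le\Psi$ and $D(\Phi)\le s\le D(\Psi)$. By Lemma~\ref{l:trunc}, $\Theta\coloneqq\max\{\Phi,\Psi^{[s]}\}$ has $D(\Theta)=s$. As $\Phi\le\Theta\le\Psi$, it lies above $\cA$ and below $\cB$.
\end{proof}

\section{Orthogonal projections}\label{s:proj}

Let $1\le m<d$, let $\gamma$ be the invariant probability measure on the Grassmannian $G(d,m)$, and let $P_V$ be orthogonal projection onto $V$. For a fixed $\Phi$, Feng~\cite{Feng} proved that the $\Phi$-intermediate dimensions of $P_VF$ are almost surely given by a dimension profile, provided that $\delta^\varepsilon\log\Phi(\delta)\to0$ for all $\varepsilon>0$. Daw and Attia~\cite{DA} state such a result, again for a fixed $\Phi$, without this condition. We will use an exceptional set which works for all $\Phi$ at once, so we give a direct proof, by an energy argument of the kind used in~\cite{BFF,Feng}.

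The following lemma is the usual Frostman construction (compare \cite[Proposition~2.3]{FFK}). We include it because we need the constant to be uniform.

\begin{lemma}\label{l:frostman}
Let $E\subset\R^m$ be bounded, and suppose that $\sigma_E(r,\delta)\ge s>0$. Then there is a finitely supported probability measure $\nu$ on $E$ such that, if $r\le\rho\le2\delta$ and $R\ge\rho$, every closed ball of radius $R$ has measure at most $C(R/\rho)^m\rho^s$. Here $C$ depends only on $m$ and $s$.
\end{lemma}

\begin{proof}
Consider the half-open dyadic cubes which meet $E$ and have diameter in $(r/2,\delta]$. Put $w(Q)=|Q|^s$ for the smallest of them, and $w(Q)=\min\{|Q|^s,\sum_{Q'}w(Q')\}$ for the others, where $Q'$ runs over the children of $Q$ which meet $E$. The sum $M$ of $w$ over the largest cubes equals $\sum_i|Q_i|^s$ for some cover of $E$ by cubes under consideration, so $M\ge2^{-s}S^s_E(r,\delta)\ge2^{-s}$. Give each largest cube $Q$ mass $w(Q)$, and repeatedly share mass among children in proportion to $w$. Each cube $Q$ receives at most $w(Q)\le|Q|^s$. Place the mass of each smallest cube at one of its points in $E$, and divide by $M$. One of the generations used has diameter in $(\rho/4,\rho]$, and a ball of radius $R\ge\rho$ meets $O_m((R/\rho)^m)$ cubes of that generation.
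\end{proof}

\begin{thm}\label{t:proj}
Let $F\subset\R^d$ be bounded. There is a set $\mathcal V\subseteq G(d,m)$ of full measure such that for every $V\in\mathcal V$ and every admissible $\Phi$,
\[ \ud^\Phi P_VF=\max_{W\in G(d,m)}\ud^\Phi P_WF,\qquad \ld^\Phi P_VF=\max_{W\in G(d,m)}\ld^\Phi P_WF. \]
\end{thm}

\begin{proof}
We bound the measure of the bad subspaces for each pair of scales by a quantity which depends on the upper scale alone. Monotonicity in the lower scale then deals with all $\Phi$ together.

Fix rationals $0<t<s$, write $\sigma_V$ for $\sigma_{P_VF}$, and let $C$ denote constants depending only on $d,m,s,t$ and $|F|$. We treat $\gamma$ as a regular outer measure, so it is continuous along increasing sequences of arbitrary sets. For $k\ge2$, let $R_k$ be the set of $r>0$ such that $\sigma_W(r,\delta)\ge s$ for some $W$ and some $\delta\in(2^{-k-1},2^{-k}]$ with $\delta\ge r$. We claim that
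\begin{equation}\label{e:bad}
\gamma\{V:\sigma_V(r,2^{-k})<t\}\le C2^{-k(s-t)/2}\qquad\text{for }r\in R_k.
\end{equation}

Take such $W$ and $\delta$, let $\nu$ be the measure on $P_WF$ from Lemma~\ref{l:frostman}, and lift it to a finitely supported probability measure $\mu$ on $F$. By \cite[Lemma~3.11]{Mat}, $\gamma\{V:|P_Vz|\le\rho\}\le C\rho^m|z|^{-m}$ for $z\neq0$. Since $|x-y|\ge|P_W(x-y)|$, for $x\in F$ and $\rho=2^{-j}\in[r,2^{-k}]$ we obtain
\begin{align*}
\int\mu\{y:|P_V(x-y)|\le\rho\}\,d\gamma(V)&\le C\int\min\{1,\rho^m|P_Wx-z|^{-m}\}\,d\nu(z)\\
&\le C\sum_{0\le i\le Cj}2^{-im}\,\nu\{z:|P_Wx-z|\le2^i\rho\}\le Cj\rho^s.
\end{align*}
Define
\[ u_V(x)\coloneqq\sum_{j\,:\,r\le2^{-j}\le2^{-k}}2^{jt}\,\mu\{y:|P_V(x-y)|\le2^{-j}\}. \]
Then $\iint u_V\,d\mu\,d\gamma\le C\sum_{j\ge k}j2^{-j(s-t)}\le C2^{-k(s-t)/2}$. So we have $\int u_V\,d\mu\le2^{-t-2}$ outside a set of $V$ of measure at most $C2^{-k(s-t)/2}$. When this holds, $Z\coloneqq\{x\in F:u_V(x)\le2^{-t-1}\}$ has $\mu(Z)\ge1/2$. Let $\{U_i\}$ be a finite cover of $P_VF$ with $|U_i|\le2^{-k}$, and let $\rho_i$ be the least integer power of $2$ which is at least $\max\{|U_i|,r\}$. If $P_Vx\in U_i$ for some $x\in Z$, then
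\[ \mu(P_V^{-1}U_i)\le\rho_i^t\,u_V(x)\le\tfrac12\max\{|U_i|,r\}^t. \]
Summing over these $i$ gives $S^t_{P_VF}(r,2^{-k})\ge1$, which proves~\eqref{e:bad}.

The sets in~\eqref{e:bad} increase as $r$ decreases, so their union over $r\in R_k$ obeys the same bound. By the Borel--Cantelli lemma, almost every $V$ lies in only finitely many of these unions. As $\sigma_V$ is non-increasing in its second variable, such a $V$ satisfies
\[ \sigma_W(r,\delta)\ge s\implies\sigma_V(r,\delta)\ge t \]
for all small $\delta$, all $r\le\delta$ and all $W$. Let $\mathcal V$ consist of the $V$ which have this property for every rational pair $0<t<s$. Taking $r=\Phi(\delta)$ and applying Lemma~\ref{l:sigma}~(ii) finishes the proof.
\end{proof}

\section{Recovering the interpolation simultaneously}\label{s:main}

\subsection{The lower and upper dimensions of one set}

\begin{thm}\label{t:one}
For every set $F$, the pairs $(\ld^\Phi F,\ud^\Phi F)$ with $\Phi$ admissible are exactly the elements of
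\[ \mathcal R(F)\coloneqq\{\,(s,t):h(F)\le s\le\lb F,\ s\le t\le\ub F\,\}. \]
Moreover, there are admissible functions $\Phi_{s,t}$, for $(s,t)\in\mathcal R(F)$, such that
\begin{enumerate}
\item $\ld^{\Phi_{s,t}}F=s$ and $\ud^{\Phi_{s,t}}F=t$;
\item $\Phi_{s,t}\le\Phi_{s',t'}$ whenever $s\le s'$ and $t\le t'$.
\end{enumerate}
\end{thm}

For compact $F$, the restriction to the curve $s=\min\{t,\lb F\}$ gives \cite[Theorem~6.1]{Ban}. We also see that the conclusion of that theorem holds for a totally bounded set precisely when $\hd F=h(F)$.

\begin{proof}
Every pair lies in $\mathcal R(F)$ by Lemma~\ref{l:sigma}~(iv). For the converse, we construct one function whose two dimensions are as far apart as possible, and truncate it from both sides.

Write $h=h(F)$. Starting from $\delta_0=1/3$, choose a sequence such that
\[ \delta_{n+1}<\delta_n/2,\qquad\Lambda(\delta_{n+1})\le\Lambda^{[h]}(\delta_n/2),\qquad\sigma^\Lambda(\delta_n)\to\ub F. \]
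Let $\Xi$ take the constant value $\Lambda(\delta_{n+1})$ on $[\delta_{n+1},\delta_n)$. Then $\Xi\le\Lambda$ and $\Xi$ is admissible. For $n\ge1$ we have $\sigma^\Xi(\delta_n)=\sigma^\Lambda(\delta_n)$ and $\sigma^\Xi(\delta_n/2)\le h+\delta_n/2$. Hence $\ud^\Xi F=\ub F$ and $\ld^\Xi F=h$. Define
\[ \Phi_{s,t}\coloneqq\max\{\Xi^{[t]},\Lambda^{[s]}\}. \]
Property~(ii) is clear. By the first formula in Lemma~\ref{l:trunc}, the lower and upper dimensions for $\Xi^{[t]}$ are $h$ and $t$. The second formula, applied to $\Xi^{[t]}\le\Lambda$, now gives
\[ \ld^{\Phi_{s,t}}F=\max\{h,\min\{s,\lb F\}\}=s,\qquad\ud^{\Phi_{s,t}}F=\max\{t,\min\{s,\ub F\}\}=t.\qedhere \]
\end{proof}

\subsection{One family for many sets}

\begin{thm}\label{t:many}
\hfill
\begin{enumerate}
\item For every countable collection $\mathcal F$ of sets there are admissible functions $(\Phi_t)_{t\in[0,1]}$, pointwise non-decreasing in $t$, with the following property. For each $F\in\mathcal F$ the functions
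\[ t\mapsto\ld^{\Phi_t}F\qquad\text{and}\qquad t\mapsto\ud^{\Phi_t}F \]
are continuous, both equal $h(F)$ at $t=0$, and equal $\lb F$ and $\ub F$ respectively at $t=1$. They are Lipschitz if $\ub F<\infty$.
\item For every collection $\mathcal F$ of at most $\aleph_1$ sets, every short chain is contained in a chain which interpolates all $F\in\mathcal F$.
\item If CH holds, then every short chain is contained in a chain which interpolates every non-empty, totally bounded subset of every uniformly perfect space with more than one point.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We first build a countable chain which attains a dense set of values for each set, and then parametrise it by a weighted sum of all the dimensions. List the sets as $F_1,F_2,\dotsc$ and their dimension maps as $D_1,D_2,\dotsc$, with repetitions if necessary. The function
\[ \Omega(\delta)\coloneqq\min_{i\le1/\delta}\Lambda_{F_i}^{[h(F_i)]}(\delta) \]
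is admissible and at most $\Lambda$, and $D_j(\Omega)=\min J(D_j)$ for all $j$ by Lemma~\ref{l:trunc}. Starting from $\{\Omega,\Lambda\}$, apply Proposition~\ref{p:insert} once for each pair $(j,s)$ with $s$ a rational in the interior of $J(D_j)$. This yields a countable chain $\cC$ such that $D_j(\cC)$ is dense in $J(D_j)$ for every $j$. Each new function lies between $\Omega$ and $\Lambda$, because $D_j(\Omega)<s<D_j(\Lambda)$. By Lemma~\ref{l:pointwise} we may assume that $\cC$ is ordered pointwise, with least element $\Omega$ and greatest element $\Lambda$.

Let $\kappa\colon[0,\infty]\to[0,1]$ be the homeomorphism $\kappa(x)=x/(1+x)$, and define
\[ T(\Phi)\coloneqq\sum_{j\ge1}2^{-j}\kappa(D_j(\Phi)),\qquad I\coloneqq[T(\Omega),T(\Lambda)]. \]
We claim that $T(\cC)$ is dense in $I$. If not, there are $x<y$ in $I$ such that $\cC$ is the union of the non-empty sets $\cA\coloneqq\{\Phi\in\cC:T(\Phi)\le x\}$ and $\cB\coloneqq\{\Phi\in\cC:T(\Phi)\ge y\}$. As $\cA$ lies below $\cB$ and $D_j(\cC)$ is dense in an interval, $\sup_{\cA}D_j=\inf_{\cB}D_j$ for each $j$. Given $N$, the total ordering therefore lets us choose $\Phi\in\cA$ and $\Psi\in\cB$ with $\kappa(D_j(\Psi))-\kappa(D_j(\Phi))\le2^{-N}$ for all $j\le N$. Then $y-x\le T(\Psi)-T(\Phi)\le2^{1-N}$, which is false for large $N$.

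For $t\in I$, let $\Phi_t$ be the pointwise supremum of $\{\Phi\in\cC:T(\Phi)\le t\}$. It is non-decreasing in both $\delta$ and $t$, and lies between $\Omega$ and $\Lambda$, so it is admissible. It is also at most every $\Psi\in\cC$ with $T(\Psi)>t$, so the claim gives $T(\Phi_t)=t$. Every term of the series for $T(\Phi_t)$ is non-decreasing in $t$, and hence
\[ 0\le\kappa(D_j(\Phi_{t'}))-\kappa(D_j(\Phi_t))\le2^j(t'-t)\qquad\text{for }t\le t'. \]
Termwise comparison also shows that $D_j(\Phi_t)$ equals $D_j(\Omega)$ and $D_j(\Lambda)$ at the left and right endpoints of $I$. It remains to compose with the non-decreasing affine map from $[0,1]$ onto $I$, and to note that $\kappa^{-1}$ is Lipschitz on compact subsets of $[0,1)$.

(ii) We first show that, for any dimension map $D$, a short chain $\cC$ is contained in a \emph{short} chain on which $D$ takes every value in $J(D)$. By Zorn's lemma there is a maximal collection $\cE$ of admissible functions such that $\cC\cup\cE$ is a chain and $D$ is injective on $\cE$. Then $\cE$ is an increasing family indexed by $D(\cE)\subseteq[0,\infty]$, so $\cC\cup\cE$ is short. If some $s\in J(D)$ were missing from $D(\cE)$, then Proposition~\ref{p:insert}, applied to $\cC\cup\cE$, would allow us to enlarge $\cE$. So $D(\cE)=J(D)$.

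Now list the dimension maps of the members of $\mathcal F$ as $(D_\alpha)_{\alpha<\omega_1}$, and let $\cC_0$ be the given chain. Extend $\cC_\alpha$ to a short chain $\cC_{\alpha+1}$ with $D_\alpha(\cC_{\alpha+1})=J(D_\alpha)$, and take unions at limit ordinals. Below $\omega_1$ these are countable unions, so they are short. The chain $\bigcup_{\alpha<\omega_1}\cC_\alpha$ is as required.

(iii) By Lemma~\ref{l:sigma}~(i), $\sigma_F$ is determined by the countably many monotone functions $\sigma_F(r,\cdot)$ with $r$ rational. There are $2^{\aleph_0}$ monotone functions on an interval, so at most $2^{\aleph_0}$ functions $\sigma_F$ occur, whatever the ambient spaces. By Lemma~\ref{l:sigma}~(ii) and CH there are at most $\aleph_1$ distinct dimension maps. Each $J(D)$ is determined by $D$, being its range, so the proof of~(ii) applies to all of them.
\end{proof}

A few comments on Theorem~\ref{t:many} are in order.
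\begin{itemize}
\item The initial chain in~(ii) and~(iii) can be $\{\delta^{1/\theta}:0<\theta<1\}$. The resulting chain then retains the usual intermediate dimensions and fills in their jumps at $\theta=0$. It can instead be the curve in Theorem~\ref{t:one} which gives~\eqref{e:banaji} for one chosen set.
\item Part~(i) applies to the two sets in \cite[Proposition~6.2]{Ban}. The discontinuity found there comes from insisting that the parameter equal the dimension of the first set.
\item A given value may be attained by different members of the chain for the lower and for the upper dimension. Example~\ref{x:two} shows that this is unavoidable, even for two sets.
\end{itemize}

\begin{cor}\label{c:proj}
Let $F\subset\R^d$ be compact. There is one family $(\Phi_t)_{t\in[0,1]}$ for which the conclusion of Theorem~\ref{t:many}~(i) holds for $F$ and for $P_VF$, for every $1\le m<d$ and almost every $V\in G(d,m)$. For each $m$, there is also one family $(\Phi_{s,t})$ for which the conclusion of Theorem~\ref{t:one} holds for almost every $P_VF$.
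\end{cor}

\begin{proof}
For each $m$ choose $V_m$ in the set $\mathcal V$ from Theorem~\ref{t:proj}. For $V\in\mathcal V$, the sets $P_VF$ and $P_{V_m}F$ have the same dimension maps. They therefore have the same Hausdorff and box dimensions, these being the extreme values of the maps. Apply Theorem~\ref{t:many}~(i) to $F,P_{V_1}F,\dotsc,P_{V_{d-1}}F$, and Theorem~\ref{t:one} to $P_{V_m}F$.
\end{proof}

\section{Sharpness}\label{s:sharp}

We say that $\Phi$ \emph{resolves} $E$ if $\hd E<\ud^\Phi E<\ub E$, and that a family resolves $E$ if one of its members does. We will use the following principle, usually written $\mathfrak p>\aleph_1$.
\begin{itemize}
\item[(P)] Suppose that $\mathcal Y$ is a non-empty family of at most $\aleph_1$ subsets of a countable set, and that all finite intersections of its members are infinite. Then there is an infinite set $Y_0$ such that $Y_0\setminus Y$ is finite for all $Y\in\mathcal Y$.
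\end{itemize}
Martin's axiom together with the negation of CH implies~(P); see \cite[Section~7]{Blass}.

\begin{thm}\label{t:sharp}
There is a collection $\mathcal K$ of compact subsets of $[0,1]$, each with Hausdorff dimension $1/4$ and upper box dimension $1/2$, with the following properties.
\begin{enumerate}
\item There are $\aleph_1$ members of $\mathcal K$ which cannot all be resolved by one $\preceq$-increasing family of admissible functions indexed by a subset of $\R$.
\item If \textup{(P)} holds, then no family of admissible functions which are pairwise comparable under $\preceq$ resolves every member of $\mathcal K$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:indep}
Under Martin's axiom, there is a chain which interpolates every compact set if and only if CH holds. If ZFC is consistent, then the existence of such a chain is independent of ZFC, and Theorem~\ref{t:many}~(ii) with $\aleph_2$ in place of $\aleph_1$ is not provable in ZFC.
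\end{cor}

\begin{proof}
Combine Theorem~\ref{t:many}~(iii) with Theorem~\ref{t:sharp}~(ii). Both CH and Martin's axiom with $2^{\aleph_0}=\aleph_2$ are consistent relative to ZFC~\cite{Kunen}, and in the second case $\mathcal K$ has at most $\aleph_2$ members.
\end{proof}

We do not know whether the existence of such a chain implies CH without Martin's axiom.

\subsection{Sets defined by digit restrictions}

For $A\subseteq\N$ define
\[ E(A)\coloneqq\Big\{\sum_{j\in A}x_j2^{-j}:x_j\in\{0,1\}\Big\},\qquad\ell(j)\coloneqq\#(A\cap[1,j]). \]
The compact set $E(A)$ is covered by $2^{\ell(j)}$ intervals of length $2^{-j}$. Let $\mu$ be the measure on $E(A)$ obtained by choosing the digits $x_j$ independently and uniformly. The sum of the terms with index at most $j$ is a multiple of $2^{-j}$, and the remainder lies in $[0,2^{-j}]$. Hence
\begin{equation}\label{e:mass}
\mu(U)\le4\cdot2^{-\ell(j)}\qquad\text{whenever }|U|\le2^{1-j}.
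\end{equation}
These two facts give the familiar formulae $\hd E(A)=\lb E(A)=\liminf\ell(j)/j$ and $\ub E(A)=\limsup\ell(j)/j$.

A \emph{window} of $\Phi$ is a non-empty set of the form
\[ w_\Phi(\delta)\coloneqq\{\,j\in\N:\Phi(\delta)\le2^{-j}\le\delta\,\}. \]
This set is non-empty for all small $\delta$. The next lemma is similar to the formula for Moran sets in~\cite{BR}.

\begin{lemma}\label{l:digits}
For admissible $\Phi$ we have $\ud^\Phi E(A)=\limsup_{\delta\to0}\min_{j\in w_\Phi(\delta)}\ell(j)/j$.
\end{lemma}

\begin{proof}
Fix a small $\delta$ and let $\tau\in[0,1]$ be the minimum. The cover by intervals at a minimising $j$ gives $\sigma^\Phi(\delta)\le\tau$. If $|U|\le\delta$ and $\rho=\max\{|U|,\Phi(\delta)\}$, then some $j\in w_\Phi(\delta)$ has $\rho/2\le2^{-j}\le2\rho$. So~\eqref{e:mass} gives $\mu(U)\le4\cdot2^{-j\tau}\le8\rho^\tau$. By~\eqref{e:slope},
\[ 1/8\le S^\tau(\Phi(\delta),\delta)\le\delta^{\tau-\sigma^\Phi(\delta)}. \]
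Thus $0\le\tau-\sigma^\Phi(\delta)\le\log8/\log(1/\delta)$, and Lemma~\ref{l:sigma}~(ii) applies.
\end{proof}

\begin{example}\label{x:two}
Let $F=\{0\}\cup\{1/n:n\in\N\}$, whose intermediate dimension at $\theta$ is $\theta/(1+\theta)$ by \cite[Proposition~3.1]{FFK}. Let $G=F\cup E(A)$, where $A=\N\cap\bigcup_n((2n)!,(2n+1)!]$. Then $\lb E(A)=0$, $\hd G=0$ and $\lb G\ge1/2$. By Theorem~\ref{t:one} there are $\Phi$ and $\Psi$ with
\[ \ld^\Phi F=\ud^\Phi F=1/8,\qquad\ld^\Psi G=\ud^\Psi G=1/4. \]
We show that no such $\Phi$ and $\Psi$ are comparable under $\preceq$. We have $\Phi(\delta)>\delta^8$ for all small $\delta$, since otherwise $\ld^\Phi F\le1/9$. Lemma~\ref{l:digits} along $\delta=2^{-(2n+1)!/8}$ then gives $\ud^\Phi G=1>\ud^\Psi G$. On the other hand, if $s>1/8$ then $S_F^s(\Phi(\delta),\delta)\to0$, and $S^s_{E(A)}(\Phi(\delta),\delta)$ has lower limit $0$. Since $S_G^s\le S_F^s+S_{E(A)}^s$, we get $\ld^\Phi G\le1/8<\ld^\Psi G$.
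\end{example}

We now define $\mathcal K$. For $n\in\N$ and $0\le k\le n+1$ let
\[ I_{n,k}\coloneqq[2^{5n^2-k},2^{5n^2+k}]. \]
Intervals with different $n$ are disjoint. Let $\mathcal P$ be the set of integer-valued functions $g$ which are defined on an infinite subset of $\N$ and satisfy $0\le g(n)\le n$. Given $g\in\mathcal P$, define a continuous function $L$ on $[0,\infty)$ as follows. Put $L(x)=x/2$ on $I_{n,g(n)}$ for each $n\in\operatorname{dom}g$, put $L(x)=x/4$ outside the interiors of the corresponding intervals $I_{n,g(n)+1}$, and interpolate linearly in between. The interpolating pieces have slopes $3/4$ and $0$, and $x/4\le L(x)\le x/2$ everywhere. So the set
\[ A_g\coloneqq\{\,j\in\N:\lfloor L(j)\rfloor>\lfloor L(j-1)\rfloor\,\} \]
has $\ell(j)=\lfloor L(j)\rfloor$. Put $E_g\coloneqq E(A_g)$ and $\mathcal K\coloneqq\{E_g:g\in\mathcal P\}$. Then $\hd E_g=1/4$ and $\ub E_g=1/2$.

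For admissible $\Phi$, let $f_\Phi(n)$ be the least $k\in\{0,\dotsc,n+1\}$ such that $I_{n,k}$ contains a window of $\Phi$. If there is no such $k$, put $f_\Phi(n)=n+2$.

\begin{lemma}\label{l:test}
Let $\Phi$ be admissible and let $g\in\mathcal P$.
\begin{enumerate}
\item If $f_\Phi(n)\le g(n)$ for infinitely many $n\in\operatorname{dom}g$, then $\ud^\Phi E_g=1/2$.
\item If $f_\Phi(n)\ge g(n)+2$ for all large $n\in\operatorname{dom}g$, then $\ud^\Phi E_g=1/4$.
\item If $\Phi$ resolves $E_g$, then $f_\Phi(n)\ge g(n)+1$ for all large $n\in\operatorname{dom}g$, with equality infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i) there are windows, with $\delta$ arbitrarily small, on which $L(j)=j/2$ throughout. In~(ii), if $\delta$ is small then $w_\Phi(\delta)$ is not contained in any $I_{n,g(n)+1}$. These intervals are disjoint and have integer endpoints, and a window consists of consecutive integers, so $w_\Phi(\delta)$ contains some $j$ with $L(j)=j/4$. Lemma~\ref{l:digits} gives both conclusions. In~(iii), the hypotheses of both~(i) and~(ii) must fail.
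\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}~(i)]
There are $g_\alpha\in\mathcal P$ for $\alpha<\omega_1$, with domain $\N$ and $g_\alpha(n)=o(n)$, such that $g_\beta(n)\ge g_\alpha(n)+2$ for all large $n$ whenever $\alpha<\beta$. Indeed, take $g_0=0$. At stage $\beta$, list the earlier functions as $u_1,u_2,\dotsc$ and put $g_\beta(n)=\min\{n,2+\max_{i\le k(n)}u_i(n)\}$, where $k(n)\to\infty$ slowly enough that this is $o(n)$.

Suppose that $(\Phi_t)$ is $\preceq$-increasing and that $\Phi_{t_\alpha}$ resolves $E_{g_\alpha}$ for each $\alpha$. If $\alpha<\beta$, then Lemma~\ref{l:test}~(iii) and~(ii) give
\[ \ud^{\Phi_{t_\beta}}E_{g_\alpha}=1/4<\ud^{\Phi_{t_\alpha}}E_{g_\alpha}, \]
so $t_\beta<t_\alpha$. The intervals $(t_{\alpha+1},t_\alpha)$ are then uncountably many disjoint non-empty open subsets of $\R$, which is impossible.
\end{proof}

\subsection{A Hausdorff gap}

The remaining proof adapts Hausdorff's construction of a gap~\cite{Haus}. That~(P) allows such a gap to be filled on an infinite subset goes back to Nyikos and Vaughan~\cite{NV}, and gaps are used as obstructions to the related notion of a splitting chain in~\cite{CABCG}. The point here is that Lemma~\ref{l:test}~(iii) lets us carry out Hausdorff's construction inside the given family.

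\begin{proof}[Proof of Theorem~\ref{t:sharp}~(ii)]
Suppose that $\cC$ is such a family, and let $\cL\coloneqq\{f_\Phi:\Phi\in\cC\}$. We will show that every cut in $\cL$ described by $\aleph_1$ functions can be filled, and then construct one which cannot. Each $f\in\cL$ satisfies $0\le f(n)\le n+2$, and $\cL$ has the following two properties.
\begin{enumerate}[label=(L\arabic*)]
\item If $f,f'\in\cL$ and $f'(n)\ge f(n)+2$ infinitely often, then $f(n)\le f'(n)+1$ for all large $n$.
\item For each $g\in\mathcal P$ there is $f\in\cL$ with $f(n)\ge g(n)+1$ for all large $n\in\operatorname{dom}g$, and with equality infinitely often.
\end{enumerate}
Property~(L2) is Lemma~\ref{l:test}~(iii). For~(L1), write $f=f_\Phi$ and $f'=f_\Psi$, and let $g$ be the restriction of $f$ to $\{n:f'(n)\ge f(n)+2\}$. Then $g\in\mathcal P$ and $\ud^\Phi E_g=1/2>1/4=\ud^\Psi E_g$, so $\Phi\not\preceq\Psi$. If the conclusion of~(L1) failed, the same argument would give $\Psi\not\preceq\Phi$.

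Define
\[ e(f,f')\coloneqq\sup_n\,(f(n)-f'(n)),\qquad\text{so that}\qquad e(f,f'')\le e(f,f')+e(f',f''). \]
By~(L1), the relation $e(f,f')<\infty$ is a total preorder on $\cL$. We write $\lhd$ for its strict part, so $f\lhd f'$ if and only if $f'-f$ is unbounded above.

\medskip
\textbf{Step 1}: \emph{Let $\cA,\cB\subseteq\cL$ be non-empty and of size at most $\aleph_1$, with $a\lhd b$ for all $a\in\cA$ and $b\in\cB$. Then some $f\in\cL$ satisfies $a\lhd f\lhd b$ for all such $a$ and $b$.}

For $a\in\cA$, $b\in\cB$ and integers $m\ge2$ let
\[ Y_{a,b,m}\coloneqq\{\,(n,k)\in\N\times\mathbb Z:a(n)+m\le k\le b(n)-m\,\}. \]
This is an infinite subset of $\{(n,k):0\le k\le n\}$. Given finitely many of these sets, let $a^*$ be a greatest of the $a$ involved and $b^*$ a least of the $b$ involved, in the preorder. Their intersection contains $Y_{a^*,b^*,M}$ for large $M$, so it is infinite. By~(P), some infinite $Y_0\subseteq\{(n,k):0\le k\le n\}$ is contained in each $Y_{a,b,m}$ up to a finite set. It has finitely many points for each $n$, so it contains the graph of some $g\in\mathcal P$. Along $\operatorname{dom}g$, both $g-a$ and $b-g$ tend to infinity for all $a\in\cA$ and $b\in\cB$. The function $f$ given by~(L2) equals $g+1$ infinitely often, so $a\lhd f\lhd b$.

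\medskip
\textbf{Step 2}: We construct $a_\beta,b_\beta\in\cL$ for $\beta<\omega_1$. Say that $f$ \emph{overshoots} a set $\Gamma$ of ordinals if $\{\alpha\in\Gamma:e(f,b_\alpha)\le m\}$ is finite for every $m$. By the triangle inequality, if $f$ overshoots $\Gamma$ and $f\lhd f'$, then $f'$ overshoots $\Gamma$. We will arrange that
\begin{equation}\label{e:gap}
a_\alpha\lhd a_\beta\lhd b_\beta\lhd b_\alpha\ \text{ for }\alpha<\beta,\qquad\text{and}\qquad a_\beta\text{ overshoots }[0,\beta).
\end{equation}
Applying~(L2) to $g(n)=0$ and to $g(n)=n$ gives $a_0\lhd b_0$. At a successor stage, two applications of Step~1 give $a_\beta\lhd a_{\beta+1}\lhd b_{\beta+1}\lhd b_\beta$, and~\eqref{e:gap} persists.

Let $\beta$ be a countable limit ordinal. By Step~1 there is $f\in\cL$ with $a_\alpha\lhd f\lhd b_\alpha$ for all $\alpha<\beta$. It overshoots $[0,\xi)$ for every $\xi<\beta$. Choose $0=\xi_0<\xi_1<\dotsb$ with supremum $\beta$, and let
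\[ \Gamma\coloneqq\bigcup_{m\ge0}\{\,\alpha\in[\xi_m,\xi_{m+1}):\alpha=\xi_m\text{ or }e(f,b_\alpha)\le m\,\}. \]
Each set in this union is finite, so $\Gamma$ can be listed as $\alpha_0<\alpha_1<\dotsb$, with supremum $\beta$. If $\alpha\in[0,\beta)\setminus\Gamma$ and $e(f,b_\alpha)\le m$, then $\alpha<\xi_m$. Hence $f$ overshoots $[0,\beta)\setminus\Gamma$.

We now deal with $\Gamma$. For $j\ge1$, the function $\min_{i<j}b_{\alpha_i}$ differs from $b_{\alpha_{j-1}}$ by a bounded amount, and $b_{\alpha_{j-1}}-b_{\alpha_j}$ is unbounded above. So there are $n_1<n_2<\dotsb$ such that
\[ g(n_j)\coloneqq\min_{i<j}b_{\alpha_i}(n_j)-3\ \ge\ b_{\alpha_j}(n_j)+j. \]
This defines $g\in\mathcal P$. Let $f'$ be given by~(L2). For all large $j$ we have $f'(n_j)>g(n_j)$, and so $e(f',b_{\alpha_j})>j$. Thus $f'$ overshoots $\Gamma$. For each $i$ there are infinitely many $j>i$ with
\[ f'(n_j)=g(n_j)+1\le b_{\alpha_i}(n_j)-2, \]
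so $e(f',b_{\alpha_i})<\infty$ by~(L1). Every $\alpha<\beta$ is less than some $\alpha_i$, so $f'\lhd b_\alpha$ for all $\alpha<\beta$. Two applications of Step~1 now give $a_\beta,b_\beta\in\cL$ with
\[ f\lhd a_\beta,\qquad f'\lhd a_\beta,\qquad a_\beta\lhd b_\beta\lhd b_\alpha\quad\text{for all }\alpha<\beta. \]
Then $a_\beta$ overshoots both $\Gamma$ and $[0,\beta)\setminus\Gamma$, so~\eqref{e:gap} holds.

\medskip
\textbf{Step 3}: By Step~1 there is $f\in\cL$ with $a_\alpha\lhd f\lhd b_\alpha$ for all $\alpha<\omega_1$. For some $m\in\N$, the set
\[ H\coloneqq\{\,\alpha<\omega_1:e(a_\alpha,f)\le m\text{ and }e(f,b_\alpha)\le m\,\} \]
is uncountable. Choose $\beta\in H$ such that $H\cap[0,\beta)$ is infinite. Then $e(a_\beta,b_\alpha)\le2m$ for infinitely many $\alpha<\beta$, contradicting~\eqref{e:gap}.
\end{proof}

\end{document}
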